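# A continuum of ergodic measures of full dimension on a planar repeller with specification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gatzouras and Peres conjectured that a compact invariant set with specification for a smooth expanding map carries a unique ergodic measure of full dimension. Barral and Feng found a Gatzouras–Lalley carpet with two. We determine all the possibilities for invariant sets with specification in such carpets. Up to homeomorphism, the spaces of ergodic measures of full dimension are exactly the nonempty compact subsets of ℝ. For whole carpets every positive integer occurs as the number of such measures. For Gatzouras–Lalley and Barański sponges in any dimension the number is always finite.

## 1. Introduction

Choose finitely many disjoint closed horizontal strips, called *rows*, in the unit square. In each row choose a nonempty finite family of disjoint closed rectangles having the height of the row. Let $\mathcal A$ be the set of rectangles, or *letters*. The letter $i$ lies in the row $\bar i$, and we assume that its width $a_i$ and height $b_{\bar i}$ satisfy $a_i<b_{\bar i}<1$. Any such sizes can be realised if the total height of the rows, and the total width in each row, are less than 1.

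Let $S_i$ be the affine map with positive diagonal linear part taking the square onto $i$. The attractor of $(S_i)$ is a separated Gatzouras–Lalley carpet [LG], here simply called a *carpet*. The coding map conjugates the shift on $\mathcal A^{\mathbb N}$ to the locally affine expanding map equal to $S_i^{-1}$ near $i$.

We identify compact invariant subsets $K$ of the carpet with subshifts. Such a set has *specification* if, for some $m$, any two admissible words can be joined into an admissible word by a word of length $m$. Let $\mathcal E(K)$ be the set of ergodic invariant probability measures $\mu$ on $K$ with $\dim_H\mu=\dim_HK$, with the weak* topology.

### Previous results

Gatzouras and Peres [GP] conjectured that $\mathcal E(K)$ is a single point for every compact invariant set with specification of a smooth expanding map. This holds for Bedford–McMullen carpets [KP], and for all sets with specification under diagonal toral endomorphisms [F]. It also holds for carpets close to nontrivial Bedford–McMullen carpets [Lu].

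Barral and Feng [BF] disproved the conjecture with a two-row carpet having exactly two such measures. Other self-affine examples with two appear in [KV] and [MS]. For typical self-affine sets the question concerns ergodic equilibrium states of the singular value function. Their number can grow with the ambient dimension [KM], but is bounded in terms of it [BM]. Z. Feng [Fz] obtained at most two measures of full dimension for a class of planar diagonal systems with exponentially separated projections. In dimension at least three there may be none [DS].

To our knowledge, no carpet with more than two such measures was known, and no example with infinitely many was known in the setting of the conjecture.

### New results

**Theorem 1.** A topological space is homeomorphic to $\mathcal E(K)$, for some nonempty compact invariant set $K$ with specification in a carpet, if and only if it is homeomorphic to a nonempty compact subset of $\mathbb R$. Each such space is realised with $\dim_HK=1$ and with every measure in $\mathcal E(K)$ mixing and fully supported on $K$.

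Thus $\mathcal E(K)$ can be an arc, a Cantor set or a convergent sequence with its limit. The next two theorems settle the case of whole carpets.

**Theorem 2.** For every $n\ge1$ there is a carpet with exactly $n$ ergodic measures of full dimension. It can be chosen with two rows, both of height $1/3$, one of which contains a single rectangle.

**Theorem 3.** There is $C(N,d)<\infty$ such that every Gatzouras–Lalley or Barański sponge in $\mathbb R^d$ defined by $N$ maps has at most $C(N,d)$ ergodic measures whose dimension is maximal among ergodic measures. In particular it has finitely many ergodic measures of full dimension.

Sponges are defined in Section 6 and include carpets.

In nonlinear thermodynamic formalism, arbitrary compact sets of equilibria can be obtained by choosing a suitable $C^\infty$ nonlinearity [BKL]. Here the nonlinearity is fixed by the dimension formula and the potentials are locally constant, so the flexibility must come from the subshift. We use fibre partition functions whose complex zeros accumulate on the real axis, as in Griffiths' singularities [Gr]. The parametrisation of maximisers by their fibre dimension, and the two-parameter weights of Section 3, follow Luzia's approach (see [Lu]).

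## 2. The restriction on $\mathcal E(K)$

For an invariant measure $\mu$, let $\bar\mu$ be its image on row sequences. Let $\chi_a>\chi_b>0$ be the $\mu$-averages of $-\log a_i$ and $-\log b_{\bar i}$. Put

$$t(\mu)=\frac{h(\mu)-h(\bar\mu)}{\chi_a},\qquad
D(\mu)=\frac{h(\bar\mu)}{\chi_b}+t(\mu)=\Big(\frac1{\chi_b}-\frac1{\chi_a}\Big)h(\bar\mu)+\frac{h(\mu)}{\chi_a}.\tag{1}$$

We use two published results.

* If $\mu$ is ergodic, then $\dim_H\mu=D(\mu)$ [FH, Theorem 2.11].
* Suppose $K$ has specification, $f$ is Hölder continuous, $c_1>0$ and $c_2\ge0$. Then $\int f\,d\mu+c_1h(\mu)+c_2h(\bar\mu)$ has a unique maximiser among invariant measures on $K$ [F]. It is ergodic, since the functional is affine.

For a word $u$ let $\bar u$ be its row word. Extend $a$ and $b$ multiplicatively to words, and put

$$Z_w(t)=\sum_{u\text{ admissible in }K,\ \bar u=w}a_u^t .$$

**Proposition 4.** If $K$ has specification, then $\mathcal E(K)$ is the set of maximisers of $D$ among invariant measures on $K$. The map $\mu\mapsto t(\mu)$ is a homeomorphism from $\mathcal E(K)$ onto a nonempty compact subset of $\mathbb R$.

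*Proof.* Both summands in the last expression in (1) are upper semicontinuous. So $D$ attains its maximum $s$ on a nonempty compact set. On that set the summands have constant sum, so both are continuous. Hence $t(\mu)$ is continuous there.

Let $\mu$ be a maximiser and $t=t(\mu)$. The affine functionals

$$U(\mu')=h(\bar\mu')-(s-t)\chi_b(\mu'),\qquad V(\mu')=h(\mu')-h(\bar\mu')-t\chi_a(\mu')$$

satisfy $D-s=U/\chi_b+V/\chi_a$. They vanish at every maximiser $\mu'$ with $t(\mu')=t$. Apply $D\le s$ to $(1-\theta)\mu+\theta\mu'$, divide by $\theta$ and let $\theta\to0$. This gives

$$U(\mu')/\chi_b(\mu)+V(\mu')/\chi_a(\mu)\le0\quad\text{for all invariant }\mu'.$$

By [F], equality holds for just one measure, and that measure is ergodic. So maximisers are ergodic and are determined by $t(\mu)$. In particular $\dim_HK\ge s$.

It remains to prove $\dim_HK\le s$. We use approximate squares as in [LG]. For a nonempty admissible row word $w$, let $t_w\in[0,1]$ solve $Z_w(t_w)=1$. We claim that, for fixed $t$ and $\varepsilon>0$,

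$$\sum_{|w|=n,\ t_w\ge t}b_w^{s-t+\varepsilon}\le1\quad\text{for all large }n.\tag{2}$$

Suppose (2) fails for infinitely many $n$. For each such $n$, choose $w$ at random with probability proportional to its summand. Then choose $u$ above $w$ with probability $a_u^{t_w}$. The Shannon entropies satisfy

$$H(w)\ge-(s-t+\varepsilon)\,\mathbb E\log b_w,\qquad H(u\mid w)\ge-t\,\mathbb E\log a_u.$$

Extend each $u$ to a point of $K$, average over the first $n$ shifts, and take a weak* limit $\mu$. The subadditivity argument in the proof of the variational principle [Wa, Theorem 8.6] gives

$$h(\bar\mu)\ge(s-t+\varepsilon)\chi_b,\qquad h(\mu)\ge(s-t+\varepsilon)\chi_b+t\chi_a.$$

By (1), $D(\mu)\ge s+\varepsilon$, a contradiction. This proves (2).

For $\omega\in K$ and $k\ge1$, let $n(k)>k$ be the least $n$ with $b_{\bar\omega|n}\le a_{\omega|k}$. Put $u=\omega|k$ and $w=\bar\omega|n(k)$. The points with letter prefix $u$ and row prefix $w$ form a set of diameter $O(a_u)$, and $a_u\asymp b_w$.

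For infinitely many $k$ we have $t_w\ge t_{\bar u}-\varepsilon$. Otherwise, iterating $k\mapsto n(k)$ would make $t_{\bar\omega|k}$ negative. For each such $k$ there is $t\in\varepsilon\mathbb Z\cap[0,1]$ with $t_w\ge t$ and $t_{\bar u}\le t+2\varepsilon$.

Sum the $(s+4\varepsilon)$-th powers of the diameters of all sets arising in this way. Each term is $O(b_w^{s-t+2\varepsilon}a_u^{t+2\varepsilon})$. For fixed $t,w,k$, the sum of $a_u^{t+2\varepsilon}$ is at most 1. By (2), the total is $O\big(\sum_n n(\max b)^{\varepsilon n}\big)<\infty$. Every point of $K$ is covered infinitely often, so $\dim_HK\le s+4\varepsilon$. ∎

This proves the "only if" part of Theorem 1.

## 3. A family of subshifts with specification

Let $Q$ be a large multiple of $10^4$, to be fixed in Lemma 7, and put $\kappa=2\sqrt{\log Q}$. We always assume $\kappa\ge40$. In Sections 3 and 4 the variables $(t,\rho)$ and $(x,y)$ are related by

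$$t=\tfrac12+x/\kappa,\qquad \rho=\tfrac12+y/\kappa .$$

Put $t_\pm=\frac12\pm\frac1\kappa$. The *weight* of an admissible row word is

$$W_w=b_w^{1-t}Z_w(t)^\rho .$$

The empty word has weight 1.

### The rows

There are three kinds.

1. Two rows $*$ and $\#$ have height $1/4$, and each has three letters of width $1/9$. Each has weight $W=4^{t-1}3^{(1-2t)\rho}$. As $Q\to\infty$, $W\to1/2$ uniformly for bounded complex $x,y$.

2. There are $Q/10^4$ *bulk* rows of height $Q^{-2}$. Each has $2Q^2$ *narrow* letters of width $Q^{-4}$ and $\lceil2e^3Q^2e^{-\kappa/2}\rceil$ *wide* letters of width $Q^{-4}e^\kappa$. For such a row, $Z(t)=e^{-\kappa x}(2+\alpha e^x)$ with $0<\alpha<42$. The total weight of these rows is
$$W_{\rm b}=10^{-4}e^{-xy}(2+\alpha e^x)^\rho ,$$
which is less than $1/50$ for $x=y\in[-1,1]$.

3. Finitely many *extra* rows will be chosen last. Their total height will be less than $1/4$, and each will satisfy $Z(t_-)\ge1\ge Z(t_+)$. Denote their total weight by $G_0$.

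For large $Q$ every row satisfies $Z(t_-)\ge1\ge Z(t_+)>Z(1)$, and these data define a carpet.

### Selections

Call $\tau\in[-3,3]$ an *$n$-node* if $m(\tau)=Q^{2n}e^{-n\kappa/2-n\tau}$ is an integer. Since $|m'|\ge Q^n$, every subinterval of $[-3,3]$ longer than $Q^{-n}$ contains an $n$-node.

A *selection at level $n\ge1$* assigns types $(k,\tau)$ to some of the $(Q/10^4)^n$ bulk row words of length $n$. Here $k\in\{0,\dots,n\}$ and $\tau$ is an $n$-node. Above a row word of type $(k,\tau)$ we select $2^kQ^{2n}$ words consisting of narrow letters and $2^km(\tau)$ words consisting of wide letters. There are enough of both. The sum of $a_u^t$ over these words is

$$2^ke^{-n\kappa x}\big(1+e^{n(x-\tau)}\big).\tag{3}$$

### The subshift

Given selections at some set of levels, let $\mathcal L$ consist of:

* all words $u$, $iu$ and $ui$, where $u$ is a possibly empty word of bulk letters and $i$ is in the row $\#$;
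* all words $iui'$, where $u$ is selected and $i,i'$ are in the row $\#$;
* all single letters of extra rows.

This language is closed under taking subwords. Let $K$ consist of the sequences in which every subword avoiding the row $*$ belongs to $\mathcal L$. Any two admissible words can be joined by a letter of the row $*$, so $K$ has specification.

Write

$$V_n=W^2e^{-nxy},\qquad \Psi_{n,\tau}=\big(1+e^{n(x-\tau)}\big)^\rho.$$

By (3), if $w$ has length $n$ and type $(k,\tau)$, then

$$W_{\#w\#}=Q^{-n}V_n\,2^{k\rho}\,\Psi_{n,\tau}.\tag{4}$$

Let $A_n$ be the sum of the weights (4) at level $n$. The total weight of the row words of $\mathcal L$ is

$$G=G_1+G_0+\sum_nA_n,\qquad G_1=\frac{1+2W}{1-W_{\rm b}}-W.\tag{5}$$

For $t=\rho\in[t_-,t_+]$, and for nearby complex $\rho$, the words of length $n$ contribute $O(40^{-n})$ in absolute value. So the series converges and can be differentiated termwise in $\rho$.

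A *block* is a letter of the row $*$ followed by a word of $\mathcal L$. The row words of blocks have total weight $F(t,\rho)=WG$.

**Lemma 5.** Suppose that $F(t,t)\le1$ on $[t_-,t_+]$, with equality exactly on a nonempty set $E'$. Suppose also that $\partial_\rho F(t,t)=0$ on $E'$. Then $\dim_HK=1$ and $\{t(\mu):\mu\in\mathcal E(K)\}=E'$. Every measure in $\mathcal E(K)$ is mixing and fully supported.

*Proof.* Let $t\in E'$. Give a block $u$ with row word $w$ the probability $W_w(t,t)a_u^t/Z_w(t)$. Its length has exponential tails, and $\mathbb E\log Z_w(t)=\partial_\rho F(t,t)=0$. Therefore

$$H(w)=-(1-t)\,\mathbb E\log b_w,\qquad H(u\mid w)=-t\,\mathbb E\log a_u.$$

Let $\mu_t$ be the stationary process obtained by concatenating independent blocks with this law. It has full support. It is mixing, because it is a factor of a positive recurrent Markov chain which is aperiodic, there being blocks of length 1. Abramov's formula gives $t(\mu_t)=t$ and $D(\mu_t)=1$.

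Conversely, let $\mu$ be ergodic with $D(\mu)\ge1$, and put $t=t(\mu)$. By Proposition 4, it suffices to show that $D(\mu)=1$ and $t\in E'$.

The function $Z_w$ factorises at each occurrence of $*$. The inequalities for single rows, together with (3), give $Z_w(t_-)\ge1\ge Z_w(t_+)$ for all admissible $w$. The second of these and Gibbs' inequality give $t\le t_+$. The first gives

$$\sum_{|w|=n}b_w^{1-t_-}\le\sum_{|w|=n}W_w\le G\sum_{m=0}^nF^m\le(n+1)G,$$

with all weights evaluated at $(t_-,t_-)$. Hence $h(\bar\mu)\le(1-t_-)\chi_b$, and $D(\mu)\ge1$ forces $t\ge t_-$.

Let $u$ be a random admissible word of finite mean length whose row word $w$ lies in a set $\mathcal W$. Applying Gibbs' inequality to $u$ given $w$, and then to $w$, gives

$$(1-t)H(w)+tH(u)+\mathbb E\big[(1-t)\log b_w+t^2\log a_u\big]\le\log\sum_{w\in\mathcal W}W_w(t,t).\tag{6}$$

On the other hand,

$$\Lambda:=(1-t)h(\bar\mu)+th(\mu)-(1-t)\chi_b-t^2\chi_a=\chi_b\,(D(\mu)-1)\ge0 .$$

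If $\bar\mu[*]=0$, then $\mu$ is carried by bulk sequences, since all interior letters of words in $\mathcal L$ are bulk. Then (6), applied to single letters, gives $\Lambda\le\log W_{\rm b}<0$. So $\bar\mu[*]>0$.

Induce on the row $*$ and apply (6) to the first block. The formulas of Kac and Abramov give

$$0\le\Lambda\le\bar\mu[*]\log F(t,t)\le0.$$

Hence $D(\mu)=1$ and $t\in E'$. ∎

## 4. Prescribing $F$ along the diagonal

For a function $\Phi(x,y)$, write

$$j\Phi(x)=\big(\Phi(x,x),\ \partial_y\Phi(x,x)\big).$$

We shall prescribe $jG$ on $[-1,1]$. The extra rows do this approximately, and the selections remove the error exactly.

The norm of a pair is the maximum of the norms of its entries. A holomorphic function is called *real* if it is real at real arguments. Put

$$\Omega_n=\{x:|\Re x|\le1+n^{-1/4},\ |\Im x|\le8/n\},\qquad \mathbb D=\{\rho:|\rho-\tfrac12|\le\tfrac14\}.$$

With the principal branch, $\Psi_{n,\tau}$ is holomorphic for $|\Im x|<\pi/n$, and in particular near $\Omega_{8n}$.

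### 4.1. Deconvolution

**Lemma 6.** There are an absolute constant $C$ and numbers $\varepsilon_n$ with $\varepsilon_n^{1/n}\to0$ such that the following holds for large $n$. Let $f(x,\rho)$ be real and holomorphic near $\Omega_n\times\mathbb D$, with $|f|\le1$ on that set. Then there is a continuous function $g(\tau,\rho)$, real and holomorphic in $\rho\in\mathbb D$, with $|g|\le Cn$ and

$$\Big|f-\int_{-3}^3g(\tau,\rho)\Psi_{n,\tau}\,d\tau\Big|\le\varepsilon_n\quad\text{on }\Omega_{8n}\times\mathbb D .$$

*Proof.* Let $\Phi_\pm(v)=e^{-(v\mp8i)^2}/(v\mp8i)$. We first find $\varphi_\pm(u,\rho)$, holomorphic in $\rho$ and $O_M(e^{-M|u|})$ for every $M$, such that

$$\Phi_\pm(v)=\int_{\mathbb R}\varphi_\pm(u,\rho)(1+e^{v-u})^\rho\,du\qquad(|\Im v|<\pi).\tag{7}$$

The transform $\tilde\Phi_\pm(z)=\int_{\mathbb R} e^{-zv}\Phi_\pm(v)\,dv$ is entire. Moving the contour to $\Im v=4$ or $\Im v=-4$ shows that it is $O(e^{-4|\Im z|})$ in each vertical strip. For $\rho\notin\{0,1,2,\dots\}$ define

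$$\varphi_\pm(u,\rho)=\frac1{2\pi i}\int_{\Re z=c}e^{zu}\,\tilde\Phi_\pm(z)\,\frac{\Gamma(-\rho)}{\Gamma(-z)\Gamma(z-\rho)}\,dz .$$

The integrand is entire in $z$. By Stirling's formula and $4>\pi$, it decays exponentially in vertical strips. So the integral does not depend on $c$. Taking $c=M$ and $c=-M$ gives the required decay, locally uniformly in $\rho$.

For $\Re\rho<\Re z<0$, the beta integral gives

$$\int_{\mathbb R} e^{-zv}(1+e^v)^\rho\,dv=\frac{\Gamma(-z)\Gamma(z-\rho)}{\Gamma(-\rho)}.$$

The convolution theorem now proves (7) for real $v$ and $\Re\rho<0$. Analytic continuation in $\rho$ and $v$ proves it in general.

For $x\in\Omega_{8n}$, Cauchy's formula gives

$$f(x,\rho)=\frac1{2\pi i}\oint_{\partial\Omega_n}f(\zeta,\rho)\,\frac{e^{-n^2(x-\zeta)^2}}{\zeta-x}\,d\zeta .$$

On the vertical sides, $|\Re(x-\zeta)|\ge n^{-1/4}/3$ and $|\Im(x-\zeta)|\le9/n$. These sides contribute $O(e^{-n^{3/2}/9})$.

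At $\zeta=\sigma\pm8i/n$ the kernel equals $-n\Phi_\pm(n(x-\sigma))$. By (7), the horizontal sides contribute $\int_{\mathbb R}g\,\Psi_{n,\tau}\,d\tau$, where

$$g(\tau,\rho)=\frac{n^2}{2\pi i}\sum_\pm\pm\int_{|\sigma|\le1+n^{-1/4}}f(\sigma\pm8i/n,\rho)\,\varphi_\pm(n(\tau-\sigma),\rho)\,d\sigma .$$

Integrability of $\varphi_\pm$ gives $|g|\le Cn$. For $|\tau|\ge3$ we have $|g|\le C_Mn^2e^{-Mn(|\tau|-2)}$ and $|\Psi_{n,\tau}|\le3e^{5n(|\tau|-2)}$. So this range contributes $O_M(n^2e^{-(M-5)n})$ for every $M>5$.

Finally, replace $g$ by $\frac12\big(g(\tau,\rho)+\overline{g(\tau,\bar\rho)}\big)$ to make it real. ∎

### 4.2. One correction step

The numbers of words we select cannot be negative. We therefore perturb around the positive function

$$B_n=e^{-20n}V_n\sum_{k=0}^n2^{k\rho}\int_{-3}^3\Psi_{n,\tau}\,d\tau .$$

Unlike the individual kernels, $B_n$ is holomorphic on a domain independent of $n$. Indeed, the integral is $O(e^{3n})$ at $x=0$, and its $x$-derivative is

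$$e^{\rho n(x+3)}\big(1+e^{-n(x+3)}\big)^\rho-\big(1+e^{n(x-3)}\big)^\rho .$$

This is holomorphic and $O(e^{5n})$ for $|x|,|y|<2$, where also $|V_n|\le e^{4n}$. So for large $n$,

$$B_n\text{ extends holomorphically to }\{|x|,|y|<2\},\text{ with }|B_n|\le e^{-n}.\tag{8}$$

**Lemma 7.** If $Q$ is large enough, the following holds for all sufficiently large $n$. Let $R=(R_0,R_1)$ be real and holomorphic near $\Omega_n$, with $|R|\le e^{-30n}$ on $\Omega_n$. Then there is a selection at level $n$ such that

$$|j(A_n-B_n)-R|\le\tfrac12e^{-240n}\quad\text{on }\Omega_{8n}.$$

*Proof.* Put $f=f_0(x)+(y-x)f_1(x)$, where

$$f_0=\frac{R_0}{V_n(x,x)},\qquad f_1=\frac{R_1-f_0\,\partial_yV_n(x,x)}{V_n(x,x)}.$$

Then $j(V_nf)=R$. On $\Omega_n\times\mathbb D$ we have $|x|\le2$ and $|y|\le\kappa/4$. So $|f|\le C\kappa ne^{-26n}\le e^{-25n}$ when $n$ is large in terms of $Q$. Lemma 6, rescaled, gives $g$ with $|g|\le e^{-24n}$.

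Expand $g$ in the variable $z=2^\rho$ about $\sqrt2$. The disc $|z-\sqrt2|\le1/5$ corresponds to a subset of $\mathbb D$, so the $m$-th Taylor coefficient has modulus at most $5^me^{-24n}$. Write the Taylor polynomial of degree $n$ as $\sum_{k=0}^ng_k(\tau)2^{k\rho}$. The $g_k$ are real, and

$$|g_k|\le e^{-24n}\sum_{m\le n}\big(5(1+\sqrt2)\big)^m\le e^{-21n}.$$

For $|y|\le3$ we have $|z-\sqrt2|\le4/\kappa$, so the Taylor remainder is at most $(20/\kappa)^n$.

Divide $[-3,3]$ into $\lceil Q^{n/2}\rceil$ equal intervals $I$, and choose an $n$-node $\tau_I$ in each. Assign the type $(k,\tau_I)$ to exactly

$$\Big\lfloor Q^n\int_I\big(e^{-20n}+g_k(\tau)\big)\,d\tau\Big\rfloor$$

bulk row words, using different words for different pairs $(k,I)$. These numbers are nonnegative. Their sum is at most $12(n+1)e^{-20n}Q^n\le(Q/10^4)^n$, so the assignment is possible.

Let $x\in\Omega_{8n}$ and $|y|\le3$. Then $e^{n(x-\tau)}$ has positive real part. Hence $V_n$, $2^{k\rho}$, $\Psi_{n,\tau}$ and $\partial_\tau\Psi_{n,\tau}$ are all bounded by $e^{Cn}$, with $C$ independent of $Q$. Removing the integer parts, and replacing $\tau_I$ by $\tau\in I$, each cost at most $e^{C'n}Q^{-n/2}$. By (4),

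$$|A_n-B_n-V_nf|\le e^{C''n}\big(Q^{-n/2}+(20/\kappa)^n+\varepsilon_n\big),$$

where $C''$ is absolute. Cauchy's estimate on the circle $|y-x|=1$ gives the same bound for the $y$-derivative at $y=x$.

Fix $Q$ so that $e^{C''}\max(Q^{-1/2},20/\kappa)<e^{-241}$. The conclusion then holds for large $n$. ∎

### 4.3. Exact correction

Let $\mathcal G$ be the Banach algebra of functions $f(x)=\int\hat f(\xi)e^{ix\xi}\,d\xi$ on $\mathbb R$ with

$$\|f\|=\int|\hat f(\xi)|\,e^{|\xi|^{2/3}}\,d\xi<\infty .$$

Fix a large $Q$ as in Lemma 7. Then fix $n_0\ge8$ such that (8) and Lemma 7 hold for $n\ge n_0$. We make selections only at the levels in $\mathcal N=\{8^kn_0:k\ge0\}$.

**Lemma 8.** There is $\varepsilon_*>0$ such that, for every real pair $r\in\mathcal G^2$ with $\|r\|\le\varepsilon_*$, there are selections with

$$\sum_{n\in\mathcal N}j(A_n-B_n)=r\quad\text{on }[-1,1].$$

*Proof.* Write $r=\sum_{n\in\mathcal N}r^{(n)}$, where $r^{(n_0)}$ contains the frequencies $|\xi|\le n_0^2$, and each later $r^{(n)}$ contains those with $(n/8)^2<|\xi|\le n^2$. These functions are real and entire.

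On $\Omega_n$, the function $r^{(n)}$ is bounded by $e^{8n_0}\|r\|$ if $n=n_0$, and by $e^{8n-(n/8)^{4/3}}\|r\|$ otherwise. For small $\varepsilon_*$, these bounds are at most $\frac12e^{-30n}$ for all $n\in\mathcal N$.

Start with $R^{(n_0)}=r^{(n_0)}$. Given $R^{(n)}$ bounded by $e^{-30n}$ on $\Omega_n$, choose the selection at level $n$ by Lemma 7. Put

$$R^{(8n)}=r^{(8n)}+R^{(n)}-j(A_n-B_n).$$

This is real and holomorphic near $\Omega_{8n}$, and bounded on $\Omega_{8n}$ by $e^{-30\cdot8n}$. So the induction continues. Summing the recursion on $[-1,1]$ proves the lemma. ∎

Neither $\varepsilon_*$ nor the $B_n$ depend on the extra rows.

### 4.4. The extra rows

**Lemma 9.** Let $M>0$ and $0<c<1$. Let $u_+,u_-\ge0$ be supported in $[-c,c]$, with $u_\pm,u_\pm'\in\mathcal G$, and put $u=u_++u_-$. Then extra rows meeting the requirements of Section 3 can be chosen so that $jG_0$ is arbitrarily close in $\mathcal G^2$ to

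$$\big(u,\ \tfrac12u'+M(u_+-u_-)\big).$$

*Proof.* Let $N$ be large, $a=e^{-N\kappa^2}$ and $\gamma_N(x)=\sqrt{N/\pi}\,e^{-Nx^2}$. Given a sign and $\tau\in[-c,c]$, put

$$x_1=\tau\pm M/N,\qquad y_1=\tau\mp M/N .$$

The corresponding values $t_1,\rho_1$ lie in $[t_-,t_+]\subset[0.475,0.525]$.

Call $\tau$ *allowed* for this sign if $a^{-t_1}$ is an integer. Every subinterval of $[-c,c]$ longer than $a^{1/3}$ contains an allowed point. For an allowed $\tau$, consider a row of height $a^{\rho_1}$ with $a^{-t_1}$ letters of width $a$. It satisfies $Z(t_1)=1$, and its weight is

$$a^{\rho_1(1-t_1)}e^{-N(x-x_1)(y-y_1)}.$$

Applying $j$ to this weight gives

$$\theta\cdot\big(\gamma_N,\ \tfrac12\gamma_N'\pm M\gamma_N\big)(x-\tau),\qquad \theta=a^{\rho_1(1-t_1)}e^{M^2/N}\sqrt{\pi/N}\le a^{1/5}.$$

Divide $[-c,c]$ into $\lceil a^{-1/10}\rceil$ equal intervals $I$. For each $I$ and each sign, choose an allowed $\tau\in I$ and take $\lfloor\theta^{-1}\int_Iu_\pm\rfloor$ copies of the corresponding row. The total height is $O(\sqrt N\,a^{1/5})$, which tends to 0.

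Let $m_\pm$ be the measure with an atom $\theta\delta_\tau$ for each row of that sign. Then

$$jG_0=\sum_\pm m_\pm*\big(\gamma_N,\ \tfrac12\gamma_N'\pm M\gamma_N\big),\qquad |\hat m_\pm(\xi)-\hat u_\pm(\xi)|\le Ca^{1/10}(1+|\xi|).$$

So $(m_\pm-u_\pm)*\gamma_N$ and its derivative have norm at most

$$Ca^{1/10}\int(1+|\xi|)^2e^{|\xi|^{2/3}-\xi^2/4N}\,d\xi=a^{1/10}e^{O(\sqrt N)}\longrightarrow0 .$$

By dominated convergence, $u_\pm*\gamma_N\to u_\pm$ and $u_\pm'*\gamma_N\to u_\pm'$ in $\mathcal G$. ∎

### 4.5. Proof of Theorem 1

It suffices to realise each nonempty compact set $E\subset[-\frac12,\frac12]$. Put

$$\Theta=\frac1W-G_1-\sum_{n\in\mathcal N}B_n,\qquad j\Theta=(p_0,p_1).$$

By (8), $p_0$ and $p_1$ are real-analytic near $[-1,1]$. For $x=y\in[-1,1]$ and large $Q$, we have $1/W>1.9$, $G_1<1.6$ and $\sum B_n<0.1$. Thus $p_0>0$ on $[-1,1]$.

We need a smooth function that peaks exactly on $E$. Compactly supported functions of Gevrey order $4/3$ have Fourier transforms $O(e^{-c|\xi|^{3/4}})$ for some $c>0$, so they lie in $\mathcal G$. This class contains cutoff functions, and it is closed under differentiation and under multiplication by real-analytic functions.

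Choose in this class a function $0\le\eta\le1$, supported in $[-\frac34,\frac34]$, with $\eta=1$ on $E$. Choose also functions $\eta_m\ge0$ in the class, $m\geq 1$, whose common zero set is $E$. For sufficiently small $c_m>0$, the function

$$\beta=\eta\Big(1-\sum_mc_m\eta_m\Big)$$

is smooth, with $0\le\beta\le1$ and $\beta^{-1}(1)=E$. Moreover $\beta p$ and $(\beta p)'$ lie in $\mathcal G$ for every $p$ that is real-analytic near $[-1,1]$. Since $\beta$ is maximal on $E$, we have $\beta'=0$ there.

Choose $M$ so large that both functions

$$u_\pm=\tfrac12\beta\Big(p_0\pm\frac{p_1-p_0'/2}{M}\Big)$$

are nonnegative. By Lemma 9 we can choose the extra rows so that

$$r=\big(\beta p_0,\ \beta p_1+\tfrac12\beta'p_0\big)-jG_0$$

has norm at most $\varepsilon_*$. Choose the selections by Lemma 8. By (5), $G-1/W=-\Theta+G_0+\sum(A_n-B_n)$. Hence on $[-1,1]$,

$$j\Big(G-\frac1W\Big)=\Big(-(1-\beta)p_0,\ -(1-\beta)p_1+\tfrac12\beta'p_0\Big).$$

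Now $F-1=W(G-1/W)$. So $F(t,t)\le1$ on $[t_-,t_+]$, with equality exactly on $E'=\frac12+E/\kappa$, and $\partial_\rho F(t,t)=0$ on $E'$. By Lemma 5 and Proposition 4, $\mathcal E(K)$ is homeomorphic to $E$ and has the other stated properties. ∎

## 5. Proof of Theorem 2

On a whole carpet, every maximiser of $D$ is Bernoulli. Indeed, replace a non-Bernoulli $\mu$ by the Bernoulli measure with the same one-letter distribution. This preserves $\chi_a$ and $\chi_b$, does not decrease $h(\bar\mu)$, and strictly increases $h(\mu)$.

**Reduction.** Take two rows of height $1/3$. Row 0 has one letter, of width $e^{-\lambda}$. Let $Z(t)=\sum_{\bar i=1}a_i^t$ be the partition function of row 1.

Let $H(p)$ be the binary entropy and $t_0=1-\log2/\log3>0$. For $t\in[t_0,1]$, let $p(t)\in[\frac12,1]$ solve $t=1-H(p)/\log3$, and put

$$g(t)=t\,\frac{1-p(t)}{p(t)}\ge0.$$

Consider a Bernoulli measure $\mu$ giving mass $p$ to row 1, and put $t=1-H(p)/\log3$. If $p=0$ then $D(\mu)=0$. Otherwise Gibbs' inequality gives

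$$\chi_a\,(D(\mu)-1)=h(\mu)-h(\bar\mu)-t\chi_a\le p\log Z(t)-(1-p)\lambda t\le p\big(\log Z(t)-\lambda g(t)\big).$$

Equality holds throughout exactly when $p=p(t)$ and the weights in row 1 are proportional to $a_i^t$. By Proposition 4, it therefore suffices to arrange that

$$\Phi:=\log Z-\lambda g\le0\ \text{ on }[t_0,1],\quad\text{with exactly $n$ zeros.}\tag{9}$$

**Construction.** Near $t_0$, the function $g$ is analytic in $\sqrt{t-t_0}$, with expansion $t_0-c\sqrt{t-t_0}+\cdots$ and $c>0$. Hence $g''>0$ on some interval $(t_0,t_0+\delta]\subset(t_0,1)$, and $g'(t)\to-\infty$ as $t\downarrow t_0$.

Choose distinct $t_1,\dots,t_n\in(t_0,t_0+\delta)$ so close to $t_0$ that the tangent lines $L_k(t)=\alpha_k-\gamma_kt$ to $g$ at these points are negative on $[t_0+\delta,1]$. Then $\alpha_k,\gamma_k>0$, and $L_k<g$ on $[t_0,1]\setminus\{t_k\}$. Choose disjoint closed intervals $I_k\subset(t_0,t_0+\delta)$, centred at $t_k$, on which $L_k>L_l$ for all $l\ne k$.

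For $\theta\in[-1,1]^n$, let row 1 have $\lceil e^{\lambda\alpha_k}\rceil$ letters of width $e^{-\lambda\gamma_k+\theta_k}$, for each $k$. Let $\lambda\to\infty$. Uniformly in $\theta$,

$$\Phi=\lambda(L_k-g)+\theta_kt+o(1)\quad\text{in }C^2(I_k),$$

because on $I_k$ the ratios of the other terms of $Z$ to the $k$-th are exponentially small, together with their first two derivatives. Outside $\bigcup I_k$ we have $\Phi\le-c'\lambda+O(1)$, for some $c'>0$.

Fix a large $\lambda$. Then $\Phi$ is strictly concave on each $I_k$ and negative elsewhere. The continuous function $\theta\mapsto\max_{I_k}\Phi$ is positive on the face $\theta_k=1$ and negative on the face $\theta_k=-1$. By the Poincaré–Miranda theorem, some $\theta$ makes all $n$ maxima zero. This proves (9).

Finally, all widths are less than $1/3$. Also $Z(1)<1$, since $g(1)=0$ and $\Phi(1)<0$. So the data define a carpet. ∎

## 6. Proof of Theorem 3

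Let $S_i(x)=(r_{i,k}x_k+v_{i,k})_{k\le d}$, with $0<r_{i,k}<1$, be $N$ distinct maps of $[0,1]^d$ into itself. For a set $I$ of coordinates, write $i\sim_Ii'$ if $S_i$ and $S_{i'}$ agree in those coordinates. Call $I$ *separated* if, whenever $i\not\sim_Ii'$, the images of the open cube under $S_i$ and $S_{i'}$ have disjoint projections to $\mathbb R^I$.

The attractor is a *Gatzouras–Lalley sponge* if $r_{i,1}>\dots>r_{i,d}$ for all $i$ and each $\{1,\dots,k\}$ is separated. It is a *Barański sponge* if each singleton, and hence each $I$, is separated. Ergodic measures on a sponge are the projections of ergodic shift-invariant measures.

### Reduction to Bernoulli measures

Let $\mu$ be ergodic with one-letter distribution $p$, and put $\chi_k(p)=-\sum_ip_i\log r_{i,k}$. Order the coordinates so that $\chi_1\le\dots\le\chi_d$. In both cases the initial segments are separated.

Let $h_k$ be the entropy of the process of $\sim_{\{1,\dots,k\}}$-classes, and $h_0=0$. By [FH, Theorem 2.11],

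$$\dim_H\mu=\sum_{k=1}^d\frac{h_k-h_{k-1}}{\chi_k}.$$

The projection entropies in that theorem equal $h_k$, because separation makes the coding by classes at most $2^k$-to-one.

In this formula every $h_k$ has a nonnegative coefficient, and $h_d=h(\mu)$ has a positive one. As in Section 5, all maximisers are Bernoulli. So we must count the maximisers of the dimension $\delta(p)$ of the Bernoulli measure with weights $p$. Let $s$ be the maximal value.

Partition the simplex according to the support of $p$ and the signs of all the differences $\chi_k(p)-\chi_l(p)$. Each of the finitely many pieces $\Delta$ is an open subset of an affine space. On $\Delta$,

$$\delta(p)=-\sum_jc_j(p)\log q_j(p),\qquad c_j=\frac{p(C)}{\chi_k(p)},\quad q_j=\frac{p(C)}{p(C^-)}.$$

Here $j=(k,C)$ runs over the $\sim_{\{1,\dots,k\}}$-classes $C$ meeting the support, and $C^-$ is the $\sim_{\{1,\dots,k-1\}}$-class containing $C$. The $c_j$ and $q_j$ are positive rational functions on $\Delta$, and each nonzero $p_i$ is a product of some of the $q_j$. For distinct $p,p'\in\Delta$,

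$$\sum_jc_j(p)\big(\log q_j(p)-\log q_j(p')\big)>0.\tag{10}$$

Indeed, the left side is a positive combination of the relative entropies of all the conditional distributions.

The set $\{p\in\Delta:\delta(p)=s\}$ belongs to one of finitely many families, depending only on $N$ and $d$, that are definable in the real exponential field. By o-minimality [Wi, vdD], its number of connected components is bounded in terms of $N$ and $d$. It is a real-analytic set. If some component were not a point, the curve selection lemma would give a nonconstant real-analytic arc $p(u)$ inside it. We show that no such arc exists.

### Excluding arcs

We use Ax's theorem [Ax, Theorem 3]:

> Let $\mathcal K$ be a field of characteristic zero with a set of derivations whose common field of constants is $k$. Let $y_1,\dots,y_r\in\mathcal K$ be $\mathbb Q$-linearly independent modulo $k$. Let $q_1,\dots,q_r\in\mathcal K^\times$ satisfy $\partial y_l=\partial q_l/q_l$ for all the derivations $\partial$. Then $\operatorname{trdeg}_kk(y,q)\ge r+\operatorname{rank}(\partial y_l)_{\partial,l}$.

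Let $\mathcal K$ be the fraction field of the real-analytic functions of $u$ on an open parameter interval. It contains $c_j$, $q_j$ and $y_j=\log q_j$, all evaluated at $p(u)$.

Renumber so that $y_1,\dots,y_r$ is a maximal subfamily that is $\mathbb Q$-linearly independent modulo $\mathbb R$. Since the arc is nonconstant, $r\ge1$. Write

$$y_j=\gamma_j+\sum_{l\le r}m_{jl}\,y_l,\qquad \gamma_j\in\mathbb R,\quad m_{jl}\in\mathbb Q.\tag{11}$$

Let $\mathcal K_0$ be the field generated over $\mathbb R$ by all the $y_j$ and $q_j$, and let $e$ be its transcendence degree. It contains the $p_i$ and $c_j$. By (11), it is algebraic over $\mathbb R(y_l,q_l:l\le r)$.

The $\mathbb R$-derivations $\mathcal K_0\to\mathcal K$ form a $\mathcal K$-vector space of dimension $e$. On it, define the linear forms

$$\omega_j(\partial)=\partial y_j-\partial q_j/q_j .$$

By (11) and its exponentiated form, $\omega_j=\sum_lm_{jl}\omega_l$.

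*The forms $\omega_1,\dots,\omega_r$ are linearly independent over $\mathcal K$.* Let $\mathcal D$ be their common kernel. An element of $\mathcal D$ is determined by $(\partial y_l)_{l\le r}$. Extend every element of $\mathcal D$ to a derivation of $\mathcal K$, which is possible in characteristic zero, and adjoin $d/du$. The common constants are exactly $\mathbb R$. Ax's theorem gives $e\ge r+\dim\mathcal D$, which proves the independence.

*They satisfy $\sum_jc_j\omega_j=0$.* Each $p(u)$ is a critical point of $\delta|_\Delta$. So the form $\sum_j(y_j\,dc_j+c_j\,dq_j/q_j)$ vanishes on every real tangent vector of $\Delta$, and hence on their $\mathcal K$-linear span. For any $\mathbb R$-derivation $\partial$, the vector $(\partial p_i)_i$ lies in that span. The chain rule for rational functions gives

$$\sum_j\big(y_j\,\partial c_j+c_j\,\partial q_j/q_j\big)=0.$$

Applying $\partial$ to the identity $\sum_jc_jy_j=-s$ gives $\sum_j(y_j\,\partial c_j+c_j\,\partial y_j)=0$. Subtracting the two equations proves the claim.

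The two claims imply $\sum_jc_jm_{jl}=0$ for every $l\le r$. By (11), the sum $\sum_jc_j(p(u))\log q_j(p(u'))$ therefore does not depend on $u'$. By (10), $p(u')=p(u)$ for all $u'$, so the arc is constant. This contradiction proves Theorem 3. ∎
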